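\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\HK}{\operatorname{HK}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{A Dichotomy for the Dimensions of\\ Quantum Advantage in Constraint Satisfaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A constraint language has a \emph{gap} in dimension $d$ if one of its unsatisfiable instances can be satisfied by projective measurements on $\C^d$. A finite language is known to have a gap in some dimension exactly when it can simulate linear equations. Linear equations modulo $n$ are known to have a gap in dimension $d$ exactly when $d\ge3$ and $\gcd(d,n)>1$.

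We show that for an arbitrary language over a finite domain there are only two patterns. Either the gap dimensions are exactly those of linear equations modulo some integer, or every sufficiently large dimension has a gap. Every language solved by the CLAP relaxation follows the first pattern. The second already occurs for a tractable language on three elements, so simulated linear equations do not account for all gap dimensions.

For the language of all coset constraints over a finite group $G$, we determine which pattern holds. If the affine integer relaxation solves the language, then the gap dimensions are the $d\ge3$ with $\gcd(d,|G|)>1$. Otherwise there is a gap in every dimension $d\ge|G|+3$. The main step is a rigidity theorem for low-degree colorings of the space of measurements.
\end{abstract}

\section{Introduction}

The Mermin--Peres magic square \cite{Mermin,Peres} consists of six linear equations modulo $2$ with no common solution. They can nevertheless be satisfied by observables on $\C^4$, provided that only observables in the same equation have to commute. Two entangled players can therefore always win the associated game, while classical players cannot \cite{CM}. This is called \emph{pseudo-telepathy}, or \emph{quantum advantage}. It depends on the constraints, as it never occurs for 2-SAT. It also depends on the dimension: taking determinants turns any odd-dimensional operator solution of equations modulo $2$ into a classical one.

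The dependence on the constraints is now understood. Atserias, Kolaitis and Severini \cite{AKS} classified the Boolean languages. Over general domains, Ciardo \cite{Ciardo24} showed that quantum advantage is governed by polymorphisms, and that languages of bounded width have none; see also Bulatov and \v Zivn\'y \cite{BZ}. Finite-dimensional examples for equations modulo every odd prime were recently given by Ciardo \cite{Ciardo26} and Frembs \cite{Frembs}, both using work of Harding, Jager and Smith \cite{HJS}, and by van Dobben de Bruyn, van Dobben de Bruyn and Zeman \cite{DDZ}. As Ciardo deduced, a finite language has quantum advantage in \emph{some} dimension if and only if it has unbounded width.

Much less is known about the dependence on the dimension. Let $\Gap(\Gamma)$ be the set of $d$ for which some unsatisfiable instance of the language $\Gamma$ has a quantum solution on $\C^d$.

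\begin{question}\label{q:main}
What is $\Gap(\Gamma)$ for a general constraint language $\Gamma$?
\end{question}

This set is empty for languages of bounded width, and it is $\{3,4,5,\dots\}$ on the NP-hard side of the CSP dichotomy \cite{Ciardo24}. Between these extremes, Frembs \cite{Frembs} proved that for linear equations modulo $n$ it is $\{d\ge3:\gcd(d,n)>1\}$. These results lead to a natural guess. Let $\Pi(\Gamma)$ be the set of primes $p$ such that $\Gamma$ can simulate linear equations modulo $p$, and put
\[
L(\Gamma)=\{d\ge3:\ p\mid d\text{ for some }p\in\Pi(\Gamma)\}.
\]
Then $L(\Gamma)\subseteq\Gap(\Gamma)$, with equality in all the cases just listed. Moreover, one set is empty exactly when the other is.

\begin{question}\label{q:linear}
Is $\Gap(\Gamma)=L(\Gamma)$ for every $\Gamma$?
\end{question}

We answer Question~\ref{q:linear} negatively, and show that it can fail in only one way: a single gap outside $L(\Gamma)$ forces a gap in every large dimension.

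\subsection{Our results: General languages}

\noindent\textbf{The dichotomy.} Our first theorem makes no assumption on the language.

\begin{theorem}\label{thm:dichotomy}
For every constraint language $\Gamma$ over a finite domain $A$, exactly one of the following holds.
\begin{enumerate}
\item The set $\Pi(\Gamma)$ is finite, and $\Gap(\Gamma)=\{d\ge3:\gcd(d,N)>1\}$, where $N=\prod_{p\in\Pi(\Gamma)}p$.
\item The set $\Gap(\Gamma)$ contains all but finitely many positive integers.
\end{enumerate}
Moreover, if $d\in\Gap(\Gamma)\setminus L(\Gamma)$, then one unsatisfiable instance of $\Gamma$ has quantum solutions in all dimensions at least $(d-1)\max\{3,|A|-1\}$.
\end{theorem}

For example, no language has its gaps in exactly the multiples of $4$, or exactly the multiples of $6$. Nor can a language have a gap in every large dimension except the primes.

\smallskip\noindent\textbf{The two cases.} The first case is related to linear relaxations. The CLAP algorithm of Ciardo and \v Zivn\'y \cite{CLAP} strengthens both the affine integer relaxation AIP and its combination BLP+AIP with the basic linear program \cite{BGWZ}.

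\begin{theorem}\label{thm:clap}
If CLAP solves $\Gamma$, then $\Gap(\Gamma)=L(\Gamma)$.
\end{theorem}

BLP+AIP solves every Boolean language on the tractable side of the CSP dichotomy \cite{BGWZ}. Hence Question~\ref{q:linear} has a positive answer on two elements. On three elements it does not.

\begin{proposition}\label{prop:three}
There is a polynomial-time solvable language $\Gamma$, with three relations on a three-element domain, such that $\Pi(\Gamma)=\{2\}$ and $\Gap(\Gamma)=\{4,5,6,\dots\}$.
\end{proposition}

Theorem~\ref{thm:dichotomy} does not list the finitely many exceptions in its second case. It also gives no procedure for deciding which case holds for an arbitrary language. Our next result gives such a procedure for groups.

\subsection{Coset constraints over finite groups}

For a finite group $G$, let $\Gamma_G$ consist of all cosets of subgroups of $G^k$, for all $k\ge1$. These constraints are the standard tractable extension of linear equations to non-abelian groups \cite{FV}. Their behavior under affine relaxations was studied by Berkholz and Grohe \cite{BG} and by Lichter and Pago \cite{LP}.

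\begin{theorem}\label{thm:groups}
Let $G$ be a finite group and let $d\ge|G|+3$. The following are equivalent.
\begin{enumerate}
\item $d\notin\Gap(\Gamma_G)$.
\item $\Gamma_G$ has a symmetric polymorphism of arity $d$.
\item $\gcd(d,|G|)=1$ and AIP solves $\Gamma_G$.
\end{enumerate}
If AIP solves $\Gamma_G$, then $\Gap(\Gamma_G)=\{d\ge3:\gcd(d,|G|)>1\}$.
\end{theorem}

The $d$-ary polymorphisms of $\Gamma_G$ form the coset of $G^{G^d}$ generated by the projections. So the second condition is a finite test, and it is enough to run it for one $d$ coprime to $|G|$.

\begin{corollary}\label{cor:groups}
If $G$ is not nilpotent, or has a non-abelian Sylow $2$-subgroup, then $\Gamma_G$ has a gap in every dimension $d\ge|G|+3$.
\end{corollary}

Thus Frembs's criterion fails for $S_3$, and for the dihedral and quaternion groups of order $8$. It does hold for some non-abelian groups. Lichter and Pago \cite{LP}, with a proof they credit to Kompatscher, showed that CLAP solves coset constraints over groups of odd order and nilpotency class two. Theorem~\ref{thm:clap} applies to these groups.

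\bigskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} contains the definitions and the known results that we use. Section~\ref{sec:overview} describes the arguments informally. General languages are treated in Section~\ref{sec:general}, and groups in Section~\ref{sec:groups}. Section~\ref{sec:conclusion} lists some remaining questions, and two short proofs appear in the appendix.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation.} We write $[n]=\{1,\dots,n\}$, and $\pi_i$ for the $i$th coordinate projection. Hilbert spaces are complex and finite-dimensional. For a prime $p$, let $\bar p$ be its least multiple that is at least $3$. Thus $\bar2=4$, and $\bar p=p$ for odd $p$. For $r\in\Z^s$ and $\alpha\in\Z_{\ge0}^s$, put $|\alpha|=\sum_i\alpha_i$ and $\binom r\alpha=\prod_i\binom{r_i}{\alpha_i}$.

\subsection{Instances, quantum solutions and colorings}

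A \emph{language} $\Gamma$ is a possibly infinite set of relations on a finite set $A$. An \emph{instance} has a finite set $V$ of variables and finitely many constraints $C=((x_1,\dots,x_k),R)$, with $x_i\in V$ and $R\in\Gamma$ of arity $k$. Variables may repeat in a constraint. A \emph{solution} is a map $V\to A$ that sends each tuple $(x_1,\dots,x_k)$ into its relation.

A \emph{measurement} on a Hilbert space $\mathcal H$ with values in a finite set $S$ is a family $P=(P(s))_{s\in S}$ of pairwise orthogonal subspaces, possibly zero, whose sum is $\mathcal H$. We say that $P$ takes the value $s$ on $P(s)$. Its \emph{rank vector} is $(\dim P(s))_{s\in S}$. A map $u:S\to T$ gives the push-forward $uP$, defined by
\[
(uP)(t)=\bigoplus_{u(s)=t}P(s).
\]
We write $\cQ_d(S)$ for the set of $S$-valued measurements on $\C^d$.

\begin{definition}
A \emph{quantum solution of dimension $d$} consists of $P_x\in\cQ_d(A)$ for each variable $x$ and $F_C\in\cQ_d(R)$ for each constraint $C=((x_1,\dots,x_k),R)$, such that $\pi_iF_C=P_{x_i}$ for all $i$.
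\end{definition}

This is the notion of quantum homomorphism from \cite{ABSZ} that is used in \cite{Ciardo24,Ciardo26}. For linear equations, the spectral theorem identifies it with the operator solutions of \cite{Frembs}. A direct sum of quantum solutions is a quantum solution. Hence the dimensions available for a fixed instance are closed under addition.

A coloring $h:\cQ_d(A)\to A$ \emph{respects} $\Gamma$ if
\[
(h(\pi_1F),\dots,h(\pi_kF))\in R\qquad\text{for all }R\in\Gamma\text{ and }F\in\cQ_d(R).
\]
The next lemma is a form of the characterization in \cite{Ciardo24}. Brakensiek, Guruswami and Sandeep \cite{BGS} use the same compactness argument to describe SDP integrality gaps by colorings of spheres.

\begin{lemma}\label{lem:compact}
We have $d\notin\Gap(\Gamma)$ if and only if some coloring of $\cQ_d(A)$ respects $\Gamma$.
\end{lemma}

\begin{proof}
Such a coloring turns a quantum solution into the solution $x\mapsto h(P_x)$. Conversely, any finite set of the conditions on $h$ is an instance whose variables are measurements. Assigning each measurement to itself gives a quantum solution. If $d\notin\Gap(\Gamma)$, then every such finite set can be satisfied, and compactness of $A^{\cQ_d(A)}$ gives $h$.
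\end{proof}

\subsection{Polymorphisms and linear equations}

A \emph{polymorphism} of $\Gamma$ is a map $f:A^n\to A$ whose coordinatewise application preserves every relation of $\Gamma$. It is \emph{symmetric} if it is invariant under all permutations of its arguments, and \emph{cyclic} if it is invariant under cyclic shifts. The set of polymorphisms is $\Pol(\Gamma)$. We write $\Pol(\Gamma)\to\Pol(\Delta)$ if there is a \emph{minion homomorphism} between these sets. This is a map that preserves arities and commutes with permuting arguments, identifying arguments, and adding dummy arguments.

Let $\Lin_p$ be the language of linear equations over $\Z_p$. Its polymorphisms are the maps $\sum_ic_ix_i$ with $\sum_ic_i=1$. In particular, it has no cyclic polymorphism of arity $p$. We define $\Pi(\Gamma)$ as the set of primes $p$ such that $\Pol(\Gamma_0)\to\Pol(\Lin_p)$ for some finite $\Gamma_0\subseteq\Gamma$. A finite language has \emph{bounded width} if a fixed level of local consistency decides its instances.

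\begin{theorem}[\cite{BK14,BK12,BOP}]\label{thm:algebra}
Let $\Gamma$ be a finite language over $A$.
\begin{enumerate}
\item If $\Gamma$ does not have bounded width, then $\Pi(\Gamma)\ne\emptyset$.
\item Either $\Pol(\Gamma)$ has a minion homomorphism to the set of projections on $\{0,1\}$, or $\Gamma$ has a cyclic polymorphism of every prime arity $p>|A|$.
\end{enumerate}
\end{theorem}

By the second part, for any language over $A$,
\begin{equation}\label{eq:primes}
\Pi(\Gamma)\text{ contains either every prime or only primes that are at most }|A|.
\end{equation}

\begin{theorem}[Ciardo \cite{Ciardo24}]\label{thm:ciardo}
Let $\Gamma$ and $\Delta$ be finite languages.
\begin{enumerate}
\item Neither $1$ nor $2$ belongs to $\Gap(\Gamma)$.
\item If $\Pol(\Gamma)\to\Pol(\Delta)$, then $\Gap(\Delta)\subseteq\Gap(\Gamma)$.
\item If $\Gamma$ has bounded width, then $\Gap(\Gamma)=\emptyset$.
\end{enumerate}
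\end{theorem}

The last part comes from mapping measurements to the SDP minion of \cite{BGS,CZ}, together with the theorem that the basic SDP solves languages of bounded width \cite{BK16}.

\begin{theorem}[Frembs \cite{Frembs}]\label{thm:frembs}
For every prime $p$, we have $\Gap(\Lin_p)=\{d\ge3:p\mid d\}$.
\end{theorem}

An instance uses only finitely many relations. The last two theorems therefore give, for every language,
\begin{equation}\label{eq:lower}
L(\Gamma)\subseteq\Gap(\Gamma)\subseteq\{3,4,5,\dots\}.
\end{equation}

\subsection{Linear relaxations}

Given an instance, consider weights $\lambda_x$ on $A$ for each variable and $\lambda_C$ on $R$ for each constraint $C=((x_1,\dots,x_k),R)$. We require each of them to have total weight $1$, and the $i$th marginal of $\lambda_C$ to equal $\lambda_{x_i}$.

AIP accepts if this linear system has an integer solution. BLP+AIP accepts if it has an integer solution whose support lies in the support of a nonnegative solution.

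CLAP starts with the list $S_C=R$ for each constraint. It repeatedly deletes a tuple $a$ from $S_C$ if no nonnegative solution supported on the current lists has $\lambda_C(a)=1$. When no deletion is possible, it accepts if, for some $C$ and some $a\in S_C$, BLP+AIP accepts the system restricted to the lists and to $\lambda_C(a)=1$.

An algorithm \emph{solves} $\Gamma$ if it accepts exactly the satisfiable instances. If AIP or BLP+AIP solves $\Gamma$, then so does CLAP.

\subsection{Polynomial maps into nilpotent groups}\label{sec:poly}

Let $G$ be nilpotent of class at most $c$. Write $G_0=G_1=G$ and $G_{i+1}=[G,G_i]$, so that $G_{c+1}=\{1\}$. Order the subsets of $[n]$ by size, breaking ties in a fixed way. Every $g:\{0,1\}^n\to G$ has a unique expression as an ordered product
\begin{equation}\label{eq:cube}
g(\omega)=\prod_{S\subseteq\{i\,:\,\omega_i=1\}}g_S .
\end{equation}
Let $\HK^n(G)$ be the set of those $g$ with $g_S\in G_{|S|}$ for every $S$. These are the Host--Kra cubes. A map $\theta:\Z^s\to G$ is \emph{polynomial} if
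\[
\omega\longmapsto\theta(r_0+\omega_1r_1+\dots+\omega_nr_n)
\]
belongs to $\HK^n(G)$ for all $n$ and all $r_0,\dots,r_n\in\Z^s$.

\begin{proposition}[{see \cite[Section 6]{GT} and \cite[Appendix B]{GTZ}}]\label{prop:poly}
The set $\HK^n(G)$ is a subgroup of $G^{\{0,1\}^n}$. The polynomial maps $\Z^s\to G$ are exactly those of the form
\begin{equation}\label{eq:taylor}
\theta(r)=\prod_{|\alpha|\le c}g_\alpha^{\binom r\alpha},\qquad g_\alpha\in G_{|\alpha|},
\end{equation}
where the factors are taken in a fixed order of nondecreasing $|\alpha|$.
\end{proposition}

In particular, polynomial maps are closed under pointwise products and under integer affine substitutions.

\section{Overview of Techniques}\label{sec:overview}

\subsection{One instance in two dimensions}

Suppose that $\Pi(\Gamma)=\{2\}$ and that an unsatisfiable instance $\Phi$ has a quantum solution of dimension $5$. We know that some unsatisfiable instance has a quantum solution of dimension $4$. If the two instances were the same, direct sums would give a gap in every dimension $4a+5b$. In general they are unrelated.

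We therefore look for the second instance among those that map homomorphically to $\Phi$. Any such instance inherits the solution of dimension $5$. Such instances can be produced from a new language $\Delta$, which has one relation for each constraint of $\Phi$. The instance $\Phi$ itself shows that $\Delta$ has a gap. Hence $\Delta$ simulates linear equations, and their modulus can only be $2$. This supplies the required instance of dimension $4$.

\subsection{Rigidity of colorings over groups}

Suppose that a coloring $h$ respects $\Gamma_G$. When $G=\Z_p$, it is given by an additive $\Z_p$-valued function on subspaces. In large dimension, every such function is a multiple of the dimension. So $h$ depends only on rank vectors.

If $G$ is nilpotent, then the cubes $\HK^n(G)$ are among the relations that $h$ respects. This forces $h$ to have bounded degree on each layer of the lower central series. A top derivative of a function of bounded degree is additive in each of its vector arguments. It is therefore unchanged when one vector moves, and by connectivity it is constant. Removing these derivatives in turn shows that $h$ is a polynomial in the ranks. A polynomial can also be evaluated at negative ranks, and this rounds the solutions of AIP.

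If $G$ is not nilpotent, we choose a subspace $W$ of dimension $\bar p$ and consider measurements equal to the group identity on $W^\perp$. For a suitable $p$ and $W$, the coloring then rounds linear equations modulo $p$ on $W$ alone. This is impossible, whatever the ambient dimension.

\section{The Dichotomy}\label{sec:general}

\subsection{Combining two dimensions}

Theorem~\ref{thm:dichotomy} follows from the next lemma.

\begin{lemma}\label{lem:two}
Let $d\in\Gap(\Gamma)$. There are a prime $p\in\Pi(\Gamma)$ and an unsatisfiable instance of $\Gamma$ that has quantum solutions of both dimensions $d$ and $\bar p$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
The cases exclude each other, since infinitely many integers are coprime to $N$. Suppose first that $\Gap(\Gamma)=L(\Gamma)$. By \eqref{eq:primes}, either $\Pi(\Gamma)$ is finite and we are in the first case, or it contains every prime and we are in the second.

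Now let $d\in\Gap(\Gamma)\setminus L(\Gamma)$. Then $d\ge3$, so no prime of $\Pi(\Gamma)$ divides $d$. By \eqref{eq:primes}, all these primes are at most $|A|$. Lemma~\ref{lem:two} gives an unsatisfiable instance with quantum solutions in the coprime dimensions $d$ and $\bar p\le\max\{4,|A|\}$. Every integer that is at least $(d-1)(\bar p-1)$ is a nonnegative integer combination of $d$ and $\bar p$. Direct sums give quantum solutions in all these dimensions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Let $\Phi$ be an unsatisfiable instance with variable set $V$ and a quantum solution $(P_x,F_C)$ of dimension $d$. Let $\Gamma_0$ be the finite set of relations that it uses. Put $B=A^V$. For each constraint $C=((x_1,\dots,x_k),R)$ of $\Phi$, define
\[
R_C=\{(b_1,\dots,b_k)\in B^k:\ (b_1(x_1),\dots,b_k(x_k))\in R\}.
\]
These relations form a finite language $\Delta$ over $B$.

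\smallskip\noindent\textbf{The primes of $\Delta$.} A polymorphism of $\Gamma_0$, applied coordinatewise on $A^V$, preserves every $R_C$. This defines a minion homomorphism $\Pol(\Gamma_0)\to\Pol(\Delta)$. Hence $\Pi(\Delta)\subseteq\Pi(\Gamma)$.

\smallskip\noindent\textbf{A gap for $\Delta$.} In $\Phi$, replace the relation of each constraint $C$ by $R_C$. A solution $x\mapsto b_x$ of the new instance would give the solution $x\mapsto b_x(x)$ of $\Phi$. So the new instance is unsatisfiable. The embedding of $A$ into $B$ as constant functions maps $R$ into $R_C$. Pushing $(P_x,F_C)$ forward along it gives a quantum solution of the new instance. Thus $d\in\Gap(\Delta)$.

By Theorem~\ref{thm:ciardo}, $\Delta$ does not have bounded width. By Theorem~\ref{thm:algebra}, there is a prime $p\in\Pi(\Delta)$. By \eqref{eq:lower}, some unsatisfiable instance $\Psi$ of $\Delta$ has a quantum solution of dimension $\bar p$. Let $U$ be its variable set.

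\smallskip\noindent\textbf{Returning to $\Gamma$.} Define an instance $\Psi'$ of $\Gamma$ on $U\times V$ as follows. For each constraint $((u_1,\dots,u_k),R_C)$ of $\Psi$, where $C=((x_1,\dots,x_k),R)$, include
\begin{equation}\label{eq:unfold}
\bigl(((u_1,x_1),\dots,(u_k,x_k)),\,R\bigr).
\end{equation}
A map $U\times V\to A$ solves $\Psi'$ exactly when the corresponding map $U\to A^V$ solves $\Psi$. Therefore $\Psi'$ is unsatisfiable.

For dimension $\bar p$, take the quantum solution of $\Psi$. Assign to $(u,x)$ the push-forward of the measurement of $u$ under $b\mapsto b(x)$. Assign to \eqref{eq:unfold} the push-forward of the corresponding constraint measurement under $(b_i)_i\mapsto(b_i(x_i))_i$. The marginals agree, because push-forwards compose.

For dimension $d$, assign $P_x$ to $(u,x)$ and $F_C$ to \eqref{eq:unfold}.
\end{proof}

\subsection{Languages solved by CLAP}

We combine two fractional solutions with coprime denominators into an integer solution, as Berkholz and Grohe do in \cite{BG}.

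\begin{proof}[Proof of Theorem~\ref{thm:clap}]
Suppose that $\Gap(\Gamma)\ne L(\Gamma)$. As above, there is an unsatisfiable instance with quantum solutions in coprime dimensions $d$ and $w$. Let $(P_x,F_C)$ be their direct sum, and put $T_C=\{a:F_C(a)\ne0\}$.

Fix $C_0$ and $a_0\in T_{C_0}$, and choose a unit vector $v\in F_{C_0}(a_0)$. Give each subspace $P_x(a)$ and $F_C(a)$ the squared length of the projection of $v$ onto it as its weight. This is a nonnegative solution of the linear system. It is supported on the sets $T_C$, and has $\lambda_{C_0}(a_0)=1$. By induction on the deletions, CLAP never removes a tuple of any $T_C$.

Let $r$ and $r'$ be the rank vectors of the two original solutions, and choose integers $s,t$ with $sd+tw=1$. Then $(r+r')/(d+w)$ is a nonnegative solution whose constraint supports are exactly the sets $T_C$. The vector $sr+tr'$ is an integer solution within its support.

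Finally, add one satisfiable constraint on fresh, distinct variables. All of the above solutions extend by any tuple of that constraint, so CLAP can fix such a tuple in its last step. It then accepts an unsatisfiable instance.
\end{proof}

\subsection{A three-element example}

The following language expresses that at least one of two linear systems holds. A related disjunction construction was used against affine relaxations by Lichter and Pago \cite{LP}.

\begin{proof}[Proof of Proposition~\ref{prop:three}]
Let $A=\Z_2\cup\{\bot\}$ and $\Gamma=\{E_0,E_1,O\}$, where
\[
E_b=\{(x,y,z)\in\Z_2^3:x+y+z=b\}\cup\{(\bot,\bot,\bot)\},\qquad O=A^2\setminus\{(\bot,\bot)\}.
\]
The $E$-constraints of an instance divide its variables into connected components. A solution either solves the linear system of a component or is identically $\bot$ on it. To decide the instance, solve every component that has a linear solution, assign $\bot$ to the others, and check the $O$-constraints. This takes polynomial time.

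\smallskip\noindent\textbf{Gaps for $d\ge4$.} Take the magic square, add a variable $z$, and add the equation $x+x+z=0$ for every other variable $x$. Read the equations as $E$-constraints. The only solution is the constant $\bot$.

Let $W\subseteq\C^d$ have dimension divisible by $4$. Use copies of the quantum solution of the magic square on $W$, and the value $\bot$ on $W^\perp$. This is a quantum solution in which $z$ is $0$ on $W$.

Now take two disjoint copies of the instance and add $O(z,z')$. The result is unsatisfiable. Let $W$ and $W'$ be spanned by the first and the last $4\lfloor d/4\rfloor$ standard basis vectors. Every standard basis vector lies in at least one of them. The measurements of $z$ and $z'$ are diagonal and never take the value $\bot$ together, so we have a quantum solution.

\smallskip\noindent\textbf{No gap for $d=3$.} In a quantum solution, the subspace $W_x=P_x(\bot)^\perp$ is the same for all variables of a component. The linear system of that component has a quantum solution on $W_x$. If $\dim W_x\in\{2,3\}$, the system is satisfiable by Theorem~\ref{thm:frembs}, and we choose a solution. Otherwise we assign $\bot$. A constraint $O(x,y)$ forces $W_x+W_y=\C^3$, so one of these subspaces has dimension at least $2$. Our assignment is therefore a solution.

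\smallskip
Hence $\Gap(\Gamma)=\{4,5,\dots\}$, and $3\notin\Pi(\Gamma)$ by \eqref{eq:lower}. Now \eqref{eq:primes} gives $\Pi(\Gamma)\subseteq\{2\}$. This set is nonempty by Theorems~\ref{thm:algebra} and~\ref{thm:ciardo}.
\end{proof}

\section{Coset Constraints}\label{sec:groups}

We now prove Theorem~\ref{thm:groups}, assuming that $G$ is nontrivial. First note that if $H=K/N$ is a quotient of a subgroup $K\le G$, then
\begin{equation}\label{eq:section}
\Gap(\Gamma_H)\subseteq\Gap(\Gamma_G).
\end{equation}
To see this, replace each relation of an instance over $H$ by its preimage in a power of $K$. Classical solutions of the new instance project to $H$. Quantum solutions of the old instance lift along any set-theoretic section $H\to K$.

For $P\in\cQ_d(G)$, write $r(P)=(\dim P(g))_{g\ne1}$. The next two lemmas contain the main work.

\begin{lemma}\label{lem:nonnil}
If $G$ is not nilpotent, then there is a prime $p$ dividing $|G|$ such that $\Gap(\Gamma_G)$ contains every $d\ge\bar p$.
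\end{lemma}

\begin{lemma}\label{lem:nil}
Let $G$ be nilpotent of class $c$, and let $m=\max\{\bar p:p\text{ divides }|G|\}$. Suppose that $d\ge c+m$ and that $h:\cQ_d(G)\to G$ respects $\Gamma_G$. Then there is a polynomial map $\theta:\Z^{G\setminus\{1\}}\to G$ with $h(P)=\theta(r(P))$ for all $P$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
If $d\ge3$ and a prime $p$ divides both $d$ and $|G|$, then $d\in\Gap(\Gamma_G)$. This follows from Theorem~\ref{thm:frembs} and \eqref{eq:section}, applied to a subgroup of order $p$.

Now let $p$ be a prime that does not divide $|G|$. The $p$-ary polymorphisms of $\Gamma_G$ are closed under $(f_1,f_2,f_3)\mapsto f_1f_2^{-1}f_3$, so they form a coset in $G^{G^p}$. Their number is therefore coprime to $p$. The cyclic shift of the arguments must fix one of them. Minion homomorphisms preserve cyclicity, so $p\notin\Pi(\Gamma_G)$. Together with Theorem~\ref{thm:clap}, these two observations prove the last sentence of the theorem, and hence $(3)\Rightarrow(1)$.

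For $(2)\Rightarrow(1)$, let $f$ be a symmetric polymorphism of arity $d$. Color $P$ by applying $f$ to the list of its values, each repeated according to its rank. This coloring respects $\Gamma_G$.

Assume (1), and take a coloring $h$ from Lemma~\ref{lem:compact}. By Lemma~\ref{lem:nonnil}, $G$ is nilpotent. We check that $c+m\le|G|+3$. If $m=4$, this follows from $c\le|G|-1$. If $m$ is an odd prime and $|G|=mn$, then $c\le1+\log_2n\le n$, so $c+m\le mn+1$. Lemma~\ref{lem:nil} now gives $h(P)=\theta(r(P))$.

Restricting $h$ to the measurements that are diagonal in one fixed basis gives a polymorphism of arity $d$. It depends only on ranks, so it is symmetric. This proves (2).

For (3), it remains to round the solutions of AIP. Regard $\theta$ as a function on the integer weightings of $G$ of total weight $d$, by ignoring the weight of $1$. Let $R=gK\subseteq G^k$ be a coset. For an integer weighting $\rho$ of $R$ of total weight $d$, with marginals $\pi_i\rho$, put
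\[
\Theta(\rho)=g^{-1}\bigl(\theta(\pi_1\rho),\dots,\theta(\pi_k\rho)\bigr).
\]
Use the weights of all but one tuple of $R$ as coordinates. Then $\Theta$ is a polynomial map $\Z^{|R|-1}\to G^k$.

Every nonnegative $\rho$ is the rank vector of a measurement in $\cQ_d(R)$. Since $h$ respects $R$, we get $\Theta(\alpha)\in K$ whenever $\alpha\ge0$ and $|\alpha|\le d$. Expand $\Theta$ as in \eqref{eq:taylor}. For $|\alpha|\le c$, the value $\Theta(\alpha)$ involves $g_\alpha$ with exponent $1$, and otherwise only coefficients $g_\beta$ with $|\beta|<|\alpha|$. As $c\le d$, induction on $|\alpha|$ shows that all coefficients lie in $K$. Hence $\Theta(\rho)\in K$ for \emph{every} integer weighting $\rho$ of total weight $d$.

Consequently, if $\lambda$ is a solution of AIP, then $x\mapsto\theta(d\lambda_x)$ satisfies every constraint.
\end{proof}

Corollary~\ref{cor:groups} needs one further calculation, which is given in Appendix~\ref{app:missing}. We turn to the two lemmas.

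\subsection{Absence of colorings for non-nilpotent groups}

\begin{proof}[Proof of Lemma~\ref{lem:nonnil}]
We use Schmidt's description of minimal non-nilpotent groups \cite[III.5]{Huppert}. It implies that some quotient of a subgroup of $G$ has the form $V\rtimes\langle t\rangle$. Here $V$ is a nonzero vector space over $\Z_p$, the element $t$ has prime order $q\ne p$, and $t$ fixes no nonzero vector of $V$. By \eqref{eq:section}, we may assume that $G$ is this group. Suppose that $d\ge\bar p$ and that $h:\cQ_d(G)\to G$ respects $\Gamma_G$.

\smallskip\noindent\textbf{Choosing a subspace.} For $W\subseteq\C^d$, let $T_W$ take the value $t$ on $W$ and $1$ on $W^\perp$. Since $h$ respects the subgroup $\langle t\rangle$, we can write $h(T_W)=t^{\mu(W)}$ with $\mu(W)\in\Z_q$. The subgroup $\{(x,y,xy):x,y\in\langle t\rangle\}$ shows that $\mu$ is additive on orthogonal subspaces. The coset $\{t\}$ shows that $\mu(\C^d)=1$.

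Consider the $d$ subspaces spanned by $\bar p$ cyclically consecutive standard basis vectors. Their values under $\mu$ sum to $\bar p$, which is nonzero in $\Z_q$. So we may fix $W$ with $\dim W=\bar p$ and $s:=\mu(W)\ne0$.

\smallskip\noindent\textbf{A coloring on $W$.} For a $V$-valued measurement $P$ on $W$, let $\widehat P\in\cQ_d(G)$ take the value $vtv^{-1}$ on $P(v)$ and $1$ on $W^\perp$. Apply $h$ to $\widehat P$ and $T_W$, using the subgroup $\{(x,y):xV=yV\}$. This gives $h(\widehat P)\in Vt^s$.

Since $q$ is prime, $t^s$ also fixes no nonzero vector. Therefore $v\mapsto vt^sv^{-1}$ is a bijection from $V$ to $Vt^s$. Define $\varphi(P)\in V$ by
\[
h(\widehat P)=\varphi(P)\,t^s\,\varphi(P)^{-1}.
\]

\noindent\textbf{It respects linear equations.} Put $\tau=(t,\dots,t)\in G^k$. Let $M\le V^k$ be a $\tau$-invariant subspace, and let $\beta\in V^k$. Consider the subgroup
\[
K=\beta\,M\langle\tau\rangle\,\beta^{-1}\le G^k.
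\]
For $j\ne0$ in $\Z_q$, the linear map $1-\tau^j$ is injective on $M$, and hence bijective. It follows that
\begin{equation}\label{eq:conj}
K\cap V^k\tau^j=\{v\tau^jv^{-1}:v\in\beta+M\}.
\end{equation}
Let $F$ be a measurement on $W$ with values in $\beta+M$. Form the measurement that takes the value $v\tau v^{-1}$ on $F(v)$ and the identity on $W^\perp$. It is $K$-valued, and its marginals are the measurements $\widehat{\pi_iF}$. Their colors therefore form an element of $K\cap V^k\tau^s$. By \eqref{eq:conj},
\[
(\varphi(\pi_1F),\dots,\varphi(\pi_kF))\in\beta+M.
\]

Now take a linear system over $\Z_p$ with a quantum solution on $W$. Embed $\Z_p$ into $V$ by $a\mapsto av_0$, where $v_0\ne0$. Over $V$, each equation defines a set $\beta+M$ as above. So $\varphi$ gives a solution over $V$. A linear functional with $v_0\mapsto1$ turns it into a solution over $\Z_p$. Since $\dim W=\bar p$, this contradicts Theorem~\ref{thm:frembs}.
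\end{proof}

\subsection{Low-degree colorings depend only on ranks}

Throughout this subsection, $Z$ is a finite abelian group, and $m\ge3$ satisfies $m\ge\bar p$ for every prime $p$ dividing $|Z|$. A \emph{frame function} on a Hilbert space is a $Z$-valued function on unit vectors that has the same sum over all orthonormal bases. The following type of statement goes back to \cite{HJS}. We derive it from Theorem~\ref{thm:frembs} in Appendix~\ref{app:missing}.

\begin{lemma}\label{lem:frame}
Every $Z$-valued frame function in dimension at least $m+1$ is constant.
\end{lemma}

We also need to move between configurations one vector at a time. Such a connectivity lemma is proved in \cite{BGS} for vectors with a fixed positive inner product. The orthonormal case is elementary.

\begin{lemma}\label{lem:connect}
Let $d\ge j+1$. Any two orthonormal $j$-tuples in $\C^d$ are joined by a finite sequence of orthonormal $j$-tuples in which each step changes at most one vector.
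\end{lemma}

\begin{proof}
Let the tuples be $(v_1,\dots,v_j)$ and $(u_1,\dots,u_j)$. Replace $v_2,\dots,v_j$ in turn by unit vectors orthogonal to $u_1$ and to the other $j-1$ current vectors. This is possible since $d>j$. Then replace $v_1$ by $u_1$, and continue by induction inside $u_1^\perp$.
\end{proof}

Fix a finite set $A$ and an element $o\in A$. For $P\in\cQ_d(A)$, write $r(P)=(\dim P(a))_{a\ne o}$.

\begin{definition}
An \emph{$n$-box} is a family $(P_\omega)_{\omega\in\{0,1\}^n}$ in $\cQ_d(A)$ of the following form. For some orthonormal basis $v_1,\dots,v_d$ and some elements $a_i^0,a_i^1,a_i\in A$, the measurement $P_\omega$ takes the value $a_i^{\omega_i}$ on $v_i$ for $i\le n$, and the value $a_i$ on $v_i$ for $i>n$.

A function $\varphi:\cQ_d(A)\to Z$ has \emph{degree at most $j$} if $\sum_\omega(-1)^{|\omega|}\varphi(P_\omega)=0$ for every $(j+1)$-box.
\end{definition}

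No continuity or measurability is assumed in the next theorem.

\begin{theorem}\label{thm:rigid}
Let $d\ge j+m$, and let $\varphi:\cQ_d(A)\to Z$ have degree at most $j$. Then there are $z_\alpha\in Z$ such that
\[
\varphi(P)=\sum_{|\alpha|\le j}\binom{r(P)}{\alpha}z_\alpha\qquad\text{for all }P\in\cQ_d(A).
\]
\end{theorem}

\begin{proof}
We use induction on $j$. If $j=0$, diagonalize $P$ and change its values to $o$ one basis vector at a time. This does not change $\varphi$. Hence $\varphi$ is constant.

Let $j\ge1$. Take orthonormal vectors $v_1,\dots,v_j$, values $a=(a_1,\dots,a_j)\in A^j$, and an $A$-valued measurement $B$ on the orthogonal complement of the vectors. For $S\subseteq[j]$, let $P_S$ take the value $a_i$ on $v_i$ for $i\in S$, take the value $o$ on the other $v_i$, and agree with $B$ on the complement. Define
\[
D(v_1,\dots,v_j;a)=\sum_{S\subseteq[j]}(-1)^{j-|S|}\varphi(P_S).
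\]

\noindent\textbf{Independence of $B$.} Diagonalize $B$. Changing its value on one basis vector changes $D$ by an alternating sum over a $(j+1)$-box, which is zero. So $B$ may be replaced by the constant measurement $o$.

\smallskip\noindent\textbf{Independence of the vectors.} Fix $a$ and $v_2,\dots,v_j$, and let $W$ be the orthogonal complement of these vectors. Let $w_1,\dots,w_n$ be an orthonormal basis of $W$. To compute $D(w_l,v_2,\dots,v_j;a)$, choose $B$ to be $a_1$ on $w_1,\dots,w_{l-1}$ and $o$ on $w_{l+1},\dots,w_n$. With these choices, the sum
\[
\sum_{l=1}^nD(w_l,v_2,\dots,v_j;a)
\]
telescopes. The remaining terms involve only measurements that are constantly $a_1$ or constantly $o$ on $W$. So the sum does not depend on the basis, and $v_1\mapsto D(v_1,\dots,v_j;a)$ is a frame function on $W$.

Since $\dim W=d-j+1\ge m+1$, this function is constant by Lemma~\ref{lem:frame}. The same argument applies to each $v_i$. By Lemma~\ref{lem:connect}, $D$ depends only on $a$, and we write it as $D(a)$.

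\smallskip\noindent\textbf{Lowering the degree.} Permuting the vectors and the values together does not change the defining sum. So $D(a)$ is symmetric in $a$. It is zero if some $a_i$ equals $o$. For a measurement $P$ with values $b_1,\dots,b_d$ on an orthonormal basis, put
\[
\psi(P)=\sum_{i_1<\dots<i_j}D(b_{i_1},\dots,b_{i_j})=\sum_{|\alpha|=j}\binom{r(P)}{\alpha}z_\alpha .
\]
Here $z_\alpha$ is the value of $D$ on a tuple with multiplicities $\alpha$. The second expression shows that $\psi$ does not depend on the basis.

Consider $\sum_S(-1)^{j-|S|}\psi(P_S)$, using a basis that starts with $v_1,\dots,v_j$ and diagonalizes $B$. Every term of $\psi$ that omits one of the first $j$ positions cancels. The remaining term contributes $D(a)$. Thus the alternating sum of $\varphi-\psi$ vanishes on every $j$-box with $a_1^0=\dots=a_j^0=o$.

A difference between two arbitrary values is the difference of their differences from $o$. Expanding in this way in each position shows that the alternating sum vanishes on every $j$-box. So $\varphi-\psi$ has degree at most $j-1$, and the induction hypothesis completes the proof.
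\end{proof}

\subsection{Colorings for nilpotent groups}

\begin{proof}[Proof of Lemma~\ref{lem:nil}]
We use the previous subsection with $A=G$ and $o=1$. Let $(P_\omega)$ be an $n$-box. On each of its basis vectors, the value of $P_\omega$ depends on at most one coordinate of $\omega$. Every such function of $\omega$ belongs to $\HK^n(G)$. So the $P_\omega$ are the marginals of a measurement with values in $\HK^n(G)$. This subgroup is a relation of $\Gamma_G$, and hence
\begin{equation}\label{eq:hk}
(h(P_\omega))_\omega\in\HK^n(G).
\end{equation}
The vector $r(P_\omega)$ is an affine function of $\omega$. So $(\theta(r(P_\omega)))_\omega$ also lies in $\HK^n(G)$ for every polynomial map $\theta$.

We show by induction on $i\le c+1$ that there is a polynomial map $\theta_i$ such that
\[
\delta_i(P):=\theta_i(r(P))^{-1}h(P)\in G_i\qquad\text{for all }P.
\]
Start with $\theta_1=1$. Suppose that $\theta_i$ has been found, with $i\le c$.

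On an $(i+1)$-box, the cube $(\delta_i(P_\omega))_\omega$ lies in $\HK^{i+1}(G)$, by \eqref{eq:hk} and the sentence after it. Its entries lie in $G_i$, so all its coefficients $g_S$ in \eqref{eq:cube} lie in $G_i$ as well. In the abelian group $Z=G_i/G_{i+1}$, M\"obius inversion identifies the alternating sum of the entries with $\pm g_{[i+1]}$. This is zero in $Z$, because $g_{[i+1]}\in G_{i+1}$.

Thus $\delta_i$, taken modulo $G_{i+1}$, has degree at most $i$. Since $d\ge i+m$, Theorem~\ref{thm:rigid} expresses it using coefficients $z_\alpha\in Z$ with $|\alpha|\le i$. Lift each $z_\alpha$ to some $g_\alpha\in G_i\subseteq G_{|\alpha|}$, and put
\[
\theta_{i+1}(r)=\theta_i(r)\prod_{|\alpha|\le i}g_\alpha^{\binom r\alpha}.
\]
This map is polynomial by Proposition~\ref{prop:poly}, and $\delta_{i+1}$ takes values in $G_{i+1}$. As $G_{c+1}=\{1\}$, the map $\theta=\theta_{c+1}$ is as required.
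\end{proof}

\section{Conclusion}\label{sec:conclusion}

The gap dimensions of a constraint language either coincide with those of a language of linear equations or include all large integers. For coset constraints over a finite group, AIP separates the two cases. The following questions remain open.

\begin{itemize}
\item Does CLAP solve every language in the first case of Theorem~\ref{thm:dichotomy}? Theorem~\ref{thm:groups} confirms this for the languages $\Gamma_G$.

\item In the second case, is the number of exceptional dimensions bounded in terms of the domain size? Our general threshold depends on the least element of $\Gap(\Gamma)\setminus L(\Gamma)$, for which we have no bound.

\item For odd $p$, is there a structural description of the $p$-groups whose coset constraints are solved by AIP? Theorem~\ref{thm:groups} gives a finite test for each group.
\end{itemize}

\appendix
\section{Missing Proofs}\label{app:missing}

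\begin{proof}[Proof of Lemma~\ref{lem:frame}]
Let $f$ be a frame function, and let $\mu(W)$ be its sum over an orthonormal basis of a subspace $W$. Completing that basis by a fixed basis of $W^\perp$ shows that $\mu$ is well defined. It is additive on orthogonal subspaces.

First suppose that $Z=\Z_p$. We claim that $\mu(W)=0$ whenever $\dim W=\bar p$. Otherwise, given a quantum solution of a linear system on $W$, assign
\[
x\longmapsto\mu(W)^{-1}\sum_{a\in\Z_p}a\,\mu(P_x(a)).
\]
For an equation $\sum_ic_ix_i=b$ with constraint measurement $F$, additivity gives
\[
\sum_ic_i\sum_aa\,\mu(P_{x_i}(a))=\sum_{(a_1,\dots,a_k)}\Bigl(\sum_ic_ia_i\Bigr)\mu(F(a_1,\dots,a_k))=b\,\mu(W).
\]
So the assignment is a solution. This contradicts Theorem~\ref{thm:frembs} and proves the claim.

Any two unit vectors $v,v'$ are orthogonal to a common subspace $U$ of dimension $\bar p-1$. By the claim, $f(v)=-\mu(U)=f(v')$.

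For a general nontrivial $Z$, choose a subgroup $Z'$ of prime order. By induction on $|Z|$, the function $f$ is constant modulo $Z'$. After subtracting one of its values, it becomes a frame function with values in $Z'$, and so it is constant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
The non-nilpotent case is Lemma~\ref{lem:nonnil}. Suppose that $G$ has a non-abelian Sylow $2$-subgroup $S$. The group $[S,S]$ has a subgroup of index $2$ that is normal in $S$. Let $H$ be the corresponding quotient of $S$. Then $[H,H]$ has order $2$ and is central. By \eqref{eq:section} and Theorem~\ref{thm:groups}, it suffices to show that $\Gamma_H$ has no symmetric polymorphism of any arity $d\ge3$. For the dihedral group of order $8$, stronger limitations on linear relaxations were shown by Zhuk \cite{Zhuk}.

Suppose that $f$ is such a polymorphism. It preserves the subgroup of $H^{H^d}$ generated by the projections. Hence it belongs to this subgroup, and is given by a group word. By symmetry, all variables have the same total exponent $e$, modulo the exponent of $H$. Singletons are cosets, so $f(x,\dots,x)=x$. Therefore $de$ is odd, and so is $e$.

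Collecting the word gives $f(x,y,1,\dots,1)=x^ey^e[x,y]^s$ for some $s$. In $H$ we have $[y,x]=[x,y]$ and $x^ey^e=y^ex^e[x,y]^{e^2}$. Symmetry in $x$ and $y$ thus forces $[x,y]^{e^2}=1$ for all $x,y\in H$. Since $e$ is odd, $H$ is abelian, a contradiction.
\end{proof}

\end{document}
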